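\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\BB{\mathbb{B}}
\def\cA{\mathcal{A}}
\def\bW{\overline{W}}
\def\bP{\overline{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title{Geometric realizability of epimorphisms to Artin groups of type $ADE$}
\author{Claude}
\date{Autonomous unpublished manuscript}

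\begin{document}

\begin{abstract}
Let $G$ be an Artin group of type $ADE$ and rank at least $3$, taken modulo its center, and let $U$ be a Zariski open set of a compact K\"ahler manifold. We prove that an epimorphism $\pi_1(U)\to G$ either factors through a pencil or determines a unique morphism from $U$ to the projectivized discriminant complement. If the kernel is finitely generated, the second case occurs and the morphism induces a homomorphism with the same kernel. This extends to targets of every dimension the realizability theorems of Catanese and of Cogolludo-Agust\'in and Elduque for maps to curves. As an application we obtain a converse to a theorem of Moishezon: a plane curve whose group is the braid group on $n\geq 4$ strands modulo its center, with meridians corresponding to half-twists, is the branch curve of a surface of degree $n$ in $\PP^3$. We also complete the solution of Serre's question in $\PP^2$ for curve orbifold groups.
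\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. A \emph{quasi-K\"ahler manifold} is a non-empty Zariski open set of a connected compact K\"ahler manifold, and a \emph{morphism} is a holomorphic map which extends meromorphically to the compactifications. For quasi-projective varieties these are the algebraic morphisms.

We are concerned with the following problem.

\begin{problem}[Geometric Realizability Problem]\label{pbm}
Let $G$ be the fundamental group of a quasi-projective manifold or orbifold, let $U$ be a quasi-K\"ahler manifold, and let $\psi:\pi_1(U)\to G$ be an epimorphism. When does $\psi$ come from a morphism?
\end{problem}

For one-dimensional targets there is a very satisfactory answer. Building on the work of Arapura \cite{Ara} and Catanese \cite{Cat}, Cogolludo-Agust\'in and Elduque proved the following (admissible maps are recalled in Section~\ref{ss:pencils}).

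\begin{thm}[{\cite[Section 3]{CE}}]\label{thm:CE}
Let $G$ be the fundamental group of an orbifold curve of negative Euler characteristic, and let $\psi:\pi_1(U)\to G$ be an epimorphism with finitely generated kernel. Then $\psi$ agrees, up to an isomorphism of the target, with $f_*:\pi_1(U)\to\pi_1^{\orb}(C)$ for an admissible map $f:U\to C$. If $G$ is free, $f$ has no multiple fibers.
\end{thm}

The basic instance is $G=\ZZ_2*\ZZ_3$, the braid group $\BB_3$ modulo its center. It is the group of Zariski's sextic \cite{Zar}, whose equation $g_2^3+g_3^2$ is the discriminant of a cubic, and Theorem~\ref{thm:CE} explains why such an equation can be read off from the group. The discriminant of the cubic is the first of the discriminants of the simple singularities. For all the others the target has dimension at least two. The purpose of this paper is to address Problem~\ref{pbm} for them.

Let us fix the notation. Let $\Phi\subset V^*$ be an irreducible root system of type $A$, $D$ or $E$ and \emph{rank at least $3$}, where $V$ is a complex vector space. Let $W$ be its Weyl group, $\bW=W/Z(W)$, and let $\cA$ be the set of reflecting hyperplanes. The Artin group of $W$ is $A=\pi_1\big((V\setminus\bigcup\cA)/W\big)$, see \cite{Bri}; its standard generators are denoted by $\sigma_i$. Put
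$$
M=\PP(V)\setminus\textstyle\bigcup\cA,\qquad \bP=\pi_1(M),\qquad G_W=A/Z(A).
$$
By the description of $Z(A)$ in \cite{BS}, $G_W$ is the fundamental group of the orbifold $[M/\bW]$, the projectivized discriminant complement. Thus there is an exact sequence
$$
1\to\bP\to G_W\to\bW\to1 .
$$
In type $A_{n-1}$ one has $G_W=\BB_n/Z(\BB_n)$.

\begin{dfn}[Realization]\label{dfn:real}
Let $\psi:\pi_1(U)\to G_W$ be an epimorphism, let $U'\to U$ be the $\bW$-cover with $\pi_1(U')=\psi^{-1}(\bP)$, and let $\psi^*:H^1(M,\ZZ)\to H^1(U',\ZZ)$ be the induced injection. A \emph{realization of $\psi$ of multiplicity} $k\in\ZZ\setminus\{0\}$ is a $\bW$-equivariant morphism $F:U'\to M$, with image of dimension at least $2$, such that $F^*=k\,\psi^*$ on $H^1(M,\ZZ)$.
\end{dfn}

A realization is the same as an orbifold morphism $U\to[M/\bW]$ with these properties, so it induces a homomorphism $F_*:\pi_1(U)\to G_W$ over $\bW$. Our main result is the following.

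\begin{thm}\label{thm:main}
Let $U$ be a quasi-K\"ahler manifold and let $\psi:\pi_1(U)\to G_W$ be any epimorphism. Exactly one of the following holds.
\begin{enumerate}
\item\label{alt1} $\psi$ factors through $f_*:\pi_1(U)\to\pi_1^{\orb}(C)$ for an admissible map $f:U\to C$.
\item\label{alt2} $\psi$ has a realization $F$, which is then unique.
\end{enumerate}
If $\ker\psi$ is finitely generated, then \eqref{alt2} holds, the multiplicity is $\pm1$, and
$$
\ker F_*=\ker\psi .
$$
If moreover $\Phi$ has type $A_n$ $(n\geq3)$ or $D_n$ $(n\geq 6)$, then $F_*$ and $\psi$ differ by an automorphism of $G_W$.
\end{thm}

\begin{rem}
In types $D_4$, $D_5$ and $E$ we only obtain $F_*=\alpha\circ\psi$ for an injective endomorphism $\alpha$ of $G_W$; we do not prove that $\alpha$ is onto. We do not know if multiplicities other than $\pm1$ occur when the kernel is not finitely generated, and we do not treat the root systems which are not simply laced.
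\end{rem}

\begin{rem}[Earlier work]
In type $A$ the space $M$ is a moduli space of pointed rational curves. In that setting the closest results are the rigidity theorems for harmonic maps to Teichm\"uller space of Daskalopoulos and Mese \cite{DM}, which assume a lower bound on the rank of the harmonic map, and the classification of holomorphic maps between configuration spaces \cite{Lin,CS}. Our proof uses neither harmonic maps nor Teichm\"uller theory, and is the same in all types. The idea of studying the pencils attached to an arrangement together, as a web with abelian relations, comes from \cite{FY,Per}. Pencils alone cannot determine the kernel, because the map from $\bP$ to the product of the corresponding free groups is in general not injective (see \cite{CFR}). For this step we use the congruence filtration of the generalized Krammer representation, which Marin \cite{Mar} used to prove residual nilpotence.
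\end{rem}

Theorem~\ref{thm:main} turns a quotient of the group of a plane curve into an equation for the curve. Let $p_1,\dots,p_n$ be basic invariants of $W$, of degrees $d_1,\dots,d_n$. Let $z=|Z(W)|=\gcd(d_i)$, and define the discriminant $\Delta_W$ by $\Delta_W(p_1,\dots,p_n)=\prod_{\beta\in\Phi^+}\beta^2$.

\begin{thm}\label{thm:plane}
Let $D=\{h=0\}\subset\PP^2$ be a reduced curve, and let $\psi:\pi_1(\PP^2\setminus D)\to G_W$ be an epimorphism sending every meridian to a conjugate of a standard generator. If $\psi$ does not factor through an admissible map, then there are integers $k,e\geq1$ and forms $g_i$ of degree $ed_i/z$ such that
$$
h^k=\Delta_W(g_1,\dots,g_n).
$$
If $\ker\psi$ is finitely generated, this holds with $k=1$. If $\psi$ is an isomorphism, it holds with $k=e=1$.
\end{thm}

B.~Segre \cite{Seg} characterized the branch curves of generic projections of smooth surfaces in $\PP^3$ by the position of their nodes and cusps. Moishezon \cite{Moi} proved that for a surface of degree $n$ the group of the branch curve is $\BB_n/Z(\BB_n)$, the meridians being half-twists. In type $A_{n-1}$, Theorem~\ref{thm:plane} is a converse which assumes nothing about the degree or the singularities of the curve.

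\begin{cor}\label{cor:segre}
Let $n\geq4$, and let $D\subset\PP^2$ be a curve admitting an isomorphism $\pi_1(\PP^2\setminus D)\cong\BB_n/Z(\BB_n)$ which sends meridians to half-twists. Then $D$ is the branch curve of the projection from $[0:0:0:1]$ of a (possibly singular) surface
$$
\{w^n+g_2w^{n-2}+\dots+g_n=0\}\subset\PP^3,\qquad \deg g_i=i .
$$
\end{cor}

Finally, we return to rank two. Serre's question in $\PP^2$ asks which groups are fundamental groups of plane curve complements. It is answered in \cite{CE} for all curve orbifold groups except for an infinite family of hyperbolic triangle groups. A short homological argument settles the remaining cases.

\begin{thm}\label{thm:serre}
A curve orbifold group is the fundamental group of a curve complement in $\PP^2$ if and only if it is isomorphic to $\ZZ^2$ or to $\FF_s*\ZZ_p*\ZZ_q$, with $s\geq0$ and $p,q\geq1$ coprime.
\end{thm}

The paper is organized as follows. Section~\ref{s:prelim} collects what we need about pencils, logarithmic forms and root systems, and proves a statement about finitely generated subgroups of pure Artin groups (Proposition~\ref{prop:fg}). Theorem~\ref{thm:main} is proved in Section~\ref{s:main}. The examples in Section~\ref{s:examples} explain the form of its statement. Theorems~\ref{thm:plane} and~\ref{thm:serre} are proved in Section~\ref{s:plane}.

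\section{Preliminaries}\label{s:prelim}

\subsection{Admissible maps}\label{ss:pencils}
Let $U$ be a quasi-K\"ahler manifold. Its finite covers are again quasi-K\"ahler \cite[Section 2]{CE}. An \emph{admissible map} is a surjective morphism $f:U\to C$ onto a smooth quasi-projective curve, with connected generic fiber. A \emph{pencil} is an admissible map up to isomorphism of the target. The curve $C$ carries the orbifold structure given by the multiple fibers of $f$. We use two known facts.

\begin{prop}\label{prop:known}\
\begin{enumerate}
\item\label{k1} For every epimorphism $q:\pi_1(U)\to\FF_2$ there is an admissible map $f:U\to C$ with $q^*H^1(\FF_2,\RR)\subset f^*H^1(C,\RR)$.
\item\label{k2} If $f:U\to C$ is admissible, then $f_*:\pi_1(U)\to\pi_1^{\orb}(C)$ is onto, and its kernel is the image of the fundamental group of a generic fiber. In particular this kernel is finitely generated.
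\end{enumerate}
\end{prop}

\begin{proof}
The torus $q^*\Hom(\FF_2,\CC^*)$ lies in the first characteristic variety of $U$. By \cite[Prop.~V.1.7]{Ara}, a positive dimensional component of that variety through $1$ has the form $f^*H^1(C,\CC^*)$ with $f$ admissible. Taking tangent spaces gives \eqref{k1}. For \eqref{k2}, see \cite[Section 2]{CE}.
\end{proof}

A pencil is determined by its generic fibers. Hence non-zero meromorphic $1$-forms pulled back by two different pencils are linearly independent at a general point, and a meromorphic function pulled back by two different pencils is constant. The next lemma is the classical fact that a $3$-web has rank at most one.

\begin{lemma}\label{lem:web}
Let $f_1,f_2,f_3$ be different pencils, and let $\eta_i\neq0$ and $\theta_i$ be meromorphic $1$-forms pulled back by $f_i$. If $\sum\eta_i=\sum\theta_i=0$, then there is $\kappa\in\CC$ with $\theta_i=\kappa\eta_i$ for all $i$.
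\end{lemma}

\begin{proof}
Write $\theta_i=u_i\eta_i$, with $u_i$ pulled back by $f_i$. Then $(u_1-u_3)\eta_1+(u_2-u_3)\eta_2=0$, so $u_1=u_2=u_3$, and this function is constant.
\end{proof}

\subsection{Logarithmic forms}
Let $X$ be a K\"ahler compactification of $U$ with simple normal crossings boundary. The holomorphic $1$-forms on $U$ with logarithmic poles along $X\setminus U$ are closed, and their space does not change under bimeromorphic modifications of $X$ \cite{Del}.

\begin{lemma}\label{lem:phi}
Each $a\in H^1(U,\RR)$ is the class of $\re\varphi(a)$ for a unique logarithmic $1$-form $\varphi(a)$ with purely imaginary residues. The map $\varphi$ is $\RR$-linear and injective, and it commutes with pullback by morphisms.
\end{lemma}

\begin{proof}
Let $q=h^{1,0}(X)$. By Hodge theory \cite{Del}, the residues of logarithmic forms fill the complexification of the image of $H^1(U,\QQ)$ under the residue map. If this image has dimension $s$, then $b_1(U)=2q+s$. This is also the real dimension of the space of logarithmic forms with purely imaginary residues. It is thus enough to see that such a form $\omega$ vanishes if $\re\omega$ is exact. Integrating around the boundary divisors shows that $\omega$ has no residues, so it is holomorphic on $X$. As $H^1(X,\RR)$ injects into $H^1(U,\RR)$, the form $\re\omega$ is exact on $X$, and $\omega=0$. Compatibility with pullbacks follows from uniqueness.
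\end{proof}

\begin{rem}\label{rem:disjoint}
If $f:U\to C$ and $f':U\to C'$ are different pencils, then $f^*H^1(C,\RR)\cap f'^*H^1(C',\RR)=0$. Indeed, for a class $a$ in the intersection, $\varphi(a)$ is pulled back by both pencils.
\end{rem}

\subsection{Root systems}
We identify $\cA$ with the set $\Phi^+$ of positive roots, and denote the simple roots by $\alpha_i$. The group $H^1(M,\ZZ)$ is the lattice of vectors of sum zero in $\bigoplus_{\beta\in\cA}\ZZ e_\beta$, where $e_\beta-e_\gamma$ is the class of $\frac{1}{2\pi i}\dlog(\beta/\gamma)$. This form is $\varphi(e_\beta-e_\gamma)$. The group $\bW$ acts transitively and faithfully on $\cA$, and hence faithfully on $H^1(M,\ZZ)$.

A \emph{triple} is the subset of $\cA$ given by a subsystem of type $A_2$, and a \emph{sextuple} is the subset given by a subsystem of type $A_3$. Since $\Phi$ is irreducible, any two elements of $\cA$ are joined by a chain of triples in which consecutive members meet. Two different triples which meet span an irreducible subsystem of rank $3$, so they lie in a sextuple. In particular every triple lies in a sextuple.

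A sextuple contains four triples $T_1,\dots,T_4$. Any two of them have exactly one common element $\beta_{ij}\in T_i\cap T_j$, and these are the six elements of the sextuple.

\begin{lemma}\label{lem:roots}\
\begin{enumerate}
\item\label{r1} If $S$ is a sextuple and $s\in W$ is a reflection, then $|S\cap sS|\geq2$.
\item\label{r2} A positive root of height at least $3$ is a sum of two positive roots in at least two different (unordered) ways.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the roots to have square $2$. Let $s$ be the reflection in $\beta$. If $\beta\in S$, then $sS=S$. Otherwise, write the roots of the subsystem as $\varepsilon_i-\varepsilon_j$ $(1\leq i,j\leq 4)$ and $(\beta,\varepsilon_i-\varepsilon_j)=b_i-b_j$. These differences lie in $\{0,\pm1\}$, so the four numbers $b_i$ take at most two values. Hence at least two elements of $S$ are orthogonal to $\beta$. This proves \eqref{r1}.

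For $\beta\in\Phi^+$ one has $2\operatorname{ht}(\beta)=\sum_{\gamma>0}(\gamma,\beta)$. The term $\gamma=\beta$ contributes $2$. A term with $(\gamma,\beta)=-1$ cancels that of $\gamma+\beta$. The remaining non-zero terms are equal to $1$, and correspond to the $\gamma>0$ for which $\beta-\gamma$ is a positive root. So there are $\operatorname{ht}(\beta)-1$ unordered decompositions.
\end{proof}

For a triple $T=\{\beta,\gamma,\beta+\gamma\}$, the function $\beta/(\beta+\gamma)$ is an admissible map
$$
p_T:M\to\PP^1\setminus\{0,1,\infty\}.
$$
Its fibers are reduced open subsets of hyperplanes. By Proposition~\ref{prop:known}\eqref{k2}, it induces an epimorphism $\bP\to\FF_2$ with finitely generated kernel. The image $L_T$ of $p_T^*$ in $H^1(M,\ZZ)$ is spanned by the classes $e_\beta-e_{\beta'}$ with $\beta,\beta'\in T$.

\subsection{Finitely generated subgroups of pure Artin groups}
Let $P=\pi_1(V\setminus\bigcup\cA)\cong\bP\times\ZZ$ be the pure Artin group. The group $H_1(P,\ZZ)$ is free on the meridians of the hyperplanes, which are conjugate in $A$ to the $\sigma_i^2$. We need the extension to types $D$ and $E$ of the theorem of Bigelow and Krammer on the linearity of braid groups.

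\begin{thm}[{Cohen--Wales \cite{CW}, Digne \cite{Dig}}]\label{thm:krammer}
Let $R=\ZZ[r^{\pm1},t^{\pm1}]$. The group $A$ acts faithfully on the free $R$-module with basis $(x_\beta)_{\beta\in\Phi^+}$ by
$$
\sigma_ix_\beta=t\,T_{i,\beta}(r)\,x_{\alpha_i}+
\begin{cases}
0&\text{if }(\alpha_i,\beta)=2,\\
r\,x_{\beta-\alpha_i}&\text{if }(\alpha_i,\beta)=1,\\
x_\beta&\text{if }(\alpha_i,\beta)=0,\\
(1-r^2)x_\beta+r\,x_{\beta+\alpha_i}&\text{if }(\alpha_i,\beta)=-1,
\end{cases}
$$
where the $T_{i,\beta}$ are polynomials with $T_{i,\alpha_i}=r^4$, and $T_{i,\beta}(1)=0$ for $\beta\neq\alpha_i$.
\end{thm}

We regard $A$ as a group of matrices over $R$. At $r=1$, the generator $\sigma_i$ multiplies $x_{\alpha_i}$ by $t$ and permutes the other basis vectors as the reflection in $\alpha_i$ does. Therefore, at $r=1$, a meridian of the hyperplane $\beta$ becomes the diagonal matrix with entry $t^2$ at $\beta$ and $1$ elsewhere.

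\begin{rem}[\cite{Mar}]\label{rem:resnil}
It follows that $P$ is congruent to the identity modulo the ideal $(r-1,t-1)$, whose powers have zero intersection. Hence $P$ and $\bP$ are residually nilpotent.
\end{rem}

For curve groups, the proof of Theorem~\ref{thm:CE} rests on the absence of non-trivial finitely generated normal subgroups of infinite index. The group $\bP$ does have such subgroups, for instance the kernels of the maps $(p_T)_*$. The following is the substitute that we need.

\begin{prop}\label{prop:fg}
Let $\Lambda\subset\bP$ be a subgroup which surjects onto $H_1(\bP,\ZZ)$, and let $N\subset[\bP,\bP]$ be a finitely generated subgroup normalized by $\Lambda$. Then $N$ is trivial.
\end{prop}

\begin{proof}
Since $P\cong\bP\times\ZZ$, it suffices to prove the same statement for $P$. Put $\epsilon=r-1$, and let $N_j$ be the subgroup of elements of $N$ congruent to $I$ modulo $\epsilon^j$. The group $P$ is diagonal modulo $\epsilon$, so $N_1=N$. Also $\bigcap N_j=1$.

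The group $N/N_{j+1}$ is finitely generated and nilpotent, so its subgroup $N_j/N_{j+1}$ is finitely generated. Taking the coefficient of $\epsilon^j$ embeds $N_j/N_{j+1}$ in the additive group of matrices over $\ZZ[t^{\pm1}]$. By the hypothesis on $\Lambda$, the image is stable under conjugation by all diagonal matrices whose entries are even powers of $t$. Such conjugations multiply a given off-diagonal entry by an arbitrary even power of $t$. Finite generation therefore implies that
\begin{equation}\label{eq:diag}
N_j/N_{j+1}\text{ consists of diagonal matrices, for every }j\geq1.
\end{equation}

Suppose that $\nu\in N$ is non-trivial, and expand $\nu=I+\epsilon^jB+\epsilon^{j+1}E+\cdots$ with $B\neq0$. Then $B$ is diagonal, and it has trace zero because $\det\nu=1$. The graph on $\Phi^+$ whose edges are the pairs $\{\beta,\beta+\alpha_i\}$ is connected. So there are positive roots $\beta$ and $\gamma=\beta+\alpha_i$ with $B_{\beta\beta}\neq B_{\gamma\gamma}$. Neither of them is $\alpha_i$.

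Choose $\lambda\in\Lambda$ with the same class in $H_1(P,\ZZ)$ as $\sigma_i^2$, and expand $\lambda=\lambda_0+\epsilon\lambda_1+\cdots$. The matrix $\lambda_0$ is diagonal, with entries $1$ at $\beta$ and at $\gamma$. We claim that $(\lambda_1)_{\beta\gamma}\neq0$. After setting $t=1$, every element of $P$ is congruent to $I$ modulo $\epsilon$. The coefficient of $\epsilon$ is then additive on $P$, so it is the same for $\lambda$ and for $\sigma_i^2$. By Theorem~\ref{thm:krammer}, the $(\beta,\gamma)$ entry of $\sigma_i^2$ is $r(1-r^2)=-2\epsilon+\cdots$, which proves the claim.

Since $\lambda_0$ and $B$ commute,
$$
\lambda\nu\lambda^{-1}\nu^{-1}=I+\epsilon^{j+1}\big([\lambda_0,E]+[\lambda_1,B]\big)\lambda_0^{-1}+\cdots .
$$
This element lies in $N_{j+1}$. The $(\beta,\gamma)$ entry of its coefficient of $\epsilon^{j+1}$ is $(\lambda_1)_{\beta\gamma}(B_{\gamma\gamma}-B_{\beta\beta})\neq0$, contradicting \eqref{eq:diag}.
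\end{proof}

\section{Main Theorem}\label{s:main}

In this section we prove Theorem~\ref{thm:main}. Fix an epimorphism $\psi:\pi_1(U)\to G_W$, and let $U'$ and $\psi^*$ be as in Definition~\ref{dfn:real}. The map $\psi^*$ is $\bW$-equivariant.

For each triple $T$, Proposition~\ref{prop:known}\eqref{k1} applied to $(p_T)_*\circ\psi$ gives a pencil $f_T:U'\to C_T$ with
$$
\psi^*L_T\subset f_T^*H^1(C_T,\RR).
$$
It is unique by Remark~\ref{rem:disjoint}. The two alternatives of the theorem correspond to whether or not two triples which meet have the same pencil.

\begin{lemma}\label{lem:collapse}
If two different triples which meet have the same pencil, then $\psi$ factors through an admissible map on $U$.
\end{lemma}

\begin{proof}
Let $f:U'\to C$ be the common pencil. Say that $\beta,\gamma\in\cA$ are equivalent if $\psi^*(e_\beta-e_\gamma)\in f^*H^1(C,\RR)$, and let $\Sigma$ be the equivalence class containing the two triples. If a triple $T$ has two elements in $\Sigma$, then $f_T=f$ by Remark~\ref{rem:disjoint}, and so $T\subset\Sigma$. Hence $\Sigma$ contains the sextuple spanned by the two given triples.

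Let $s$ be a reflection. The set $s\Sigma$ is an equivalence class for the relation defined in the same way by the pencil $f\circ s$. By Lemma~\ref{lem:roots}\eqref{r1}, it has at least two elements in common with $\Sigma$. By Remark~\ref{rem:disjoint} the two pencils coincide, and so $s\Sigma=\Sigma$. Since $W$ is transitive on $\cA$, we conclude that $\Sigma=\cA$, that is,
\begin{equation}\label{eq:all}
\psi^*H^1(M,\RR)\subset f^*H^1(C,\RR).
\end{equation}
We have also seen that $\bW$ preserves the pencil $f$. Hence it acts on $C$, and $f$ descends to an admissible map $g:U\to C/\bW$.

Let $N$ be the kernel of $g_*:\pi_1(U)\to\pi_1^{\orb}(C/\bW)$. The preimage in $U'$ of a generic fiber of $g$ is a union of generic fibers of $f$. So $N'=N\cap\pi_1(U')$ is the image of the fundamental group of a generic fiber of $f$. By \eqref{eq:all}, the finitely generated normal subgroup $\psi(N')$ of $\bP$ is killed by every class in $H^1(M,\RR)$. Since $H_1(M,\ZZ)$ is torsion free, $\psi(N')\subset[\bP,\bP]$, and Proposition~\ref{prop:fg} shows that $\psi(N')=1$.

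Thus the normal subgroup $\psi(N)$ of $G_W$ meets $\bP$ trivially, and therefore commutes with it. As $\bW$ acts faithfully on $H^1(M,\ZZ)$, this forces $\psi(N)\subset\bP$. Hence $\psi(N)=1$.
\end{proof}

We now treat the other case. Fix $\beta_0\in\cA$, and define logarithmic forms on $U'$ by
$$
\omega_\beta=\varphi\big(\psi^*(e_\beta-e_{\beta_0})\big),\qquad\beta\in\cA .
$$
They are affinely independent over $\RR$, because $\varphi\circ\psi^*$ is injective. If $T=\{\beta,\gamma,\delta\}$ is a triple, the differences of $\omega_\beta,\omega_\gamma,\omega_\delta$ are pulled back by $f_T$. Hence
$$
\rho_{\beta\gamma}=\frac{\omega_\gamma-\omega_\delta}{\omega_\beta-\omega_\delta}
$$
is the pullback by $f_T$ of a non-zero rational function on $C_T$. Directly from the definition,
\begin{equation}\label{eq:rho}
\rho_{\beta\gamma}\rho_{\gamma\beta}=1,\qquad
\rho_{\beta\gamma}\rho_{\gamma\delta}\rho_{\delta\beta}=-1,\qquad
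\rho_{\beta\delta}+\rho_{\gamma\delta}=1 .
\end{equation}

So far nothing prevents the forms $\omega_\beta$ from being, for instance, holomorphic on a compactification. The key point is that they are logarithmic derivatives of these ratios.

\begin{lemma}\label{lem:menelaus}
Suppose that any two different triples which meet have different pencils. Then there is a constant $\kappa\neq0$ such that
$$
\dlog\rho_{\beta\gamma}=\kappa\,(\omega_\beta-\omega_\gamma)
$$
whenever $\beta\neq\gamma$ lie in a triple.
\end{lemma}

\begin{proof}
Consider a sextuple, with triples $T_1,\dots,T_4$, and write $\omega_{ij}$ for the form attached to $\beta_{ij}$. View these six forms as points in the vector space of meromorphic $1$-forms over the field of meromorphic functions. The three points attached to $T_i$ lie on an affine line $\ell_i$. The four lines have different directions, because the four pencils are different, and $\ell_i\cap\ell_j=\{\omega_{ij}\}$. As the six points are distinct, the lines form a complete quadrilateral in an affine plane.

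We apply the theorem of Menelaus to the triangle formed by $\ell_1,\ell_2,\ell_3$ and the transversal $\ell_4$. Explicitly, put $\beta=\beta_{12}$, $\gamma=\beta_{23}$, $\delta=\beta_{13}$, and let $u$ be an affine equation of $\ell_4$ in the plane. It does not vanish at the vertices $\omega_\beta,\omega_\gamma,\omega_\delta$. The third marked point on each side lies on $\ell_4$, so $\rho_{\beta\gamma}=u(\omega_\gamma)/u(\omega_\beta)$, and similarly for the other two sides. Hence $\rho_{\beta\gamma}\rho_{\gamma\delta}\rho_{\delta\beta}=1$. We get two relations
\begin{gather*}
\dlog\rho_{\beta\gamma}+\dlog\rho_{\gamma\delta}+\dlog\rho_{\delta\beta}=0,\\
(\omega_\beta-\omega_\gamma)+(\omega_\gamma-\omega_\delta)+(\omega_\delta-\omega_\beta)=0,
\end{gather*}
whose terms are pulled back by $f_{T_2}$, $f_{T_3}$, $f_{T_1}$ respectively. By Lemma~\ref{lem:web}, the first is a constant multiple of the second, term by term.

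Any two elements $\beta,\gamma$ of a triple are the vertices of a side of such a triangle. So $\dlog\rho_{\beta\gamma}=\kappa_{\beta\gamma}(\omega_\beta-\omega_\gamma)$ for constants $\kappa_{\beta\gamma}=\kappa_{\gamma\beta}$, which agree on the three sides of each triangle.

Let us see that they also agree on the three pairs in a triple $\{\beta,\gamma,\delta\}$. If one of the functions $\rho$ of the triple is constant, all of them are constant by \eqref{eq:rho}, and the three constants vanish. Otherwise $\dlog\rho_{\beta\delta}$ and $\dlog\rho_{\gamma\delta}=\dlog(1-\rho_{\beta\delta})$ are linearly independent over $\CC$, and hence so are $\omega_\beta-\omega_\delta$ and $\omega_\gamma-\omega_\delta$. The logarithmic derivative of the second identity in \eqref{eq:rho} then gives $\kappa_{\beta\gamma}=\kappa_{\gamma\delta}=\kappa_{\delta\beta}$. Two triples which meet contain sides of a common triangle. By connectedness, all the constants are equal to a single $\kappa$.

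Suppose that $\kappa=0$. Then all the functions $\rho$ are constant. In a sextuple, each of $\omega_{14},\omega_{24},\omega_{34}$ is then an affine combination of $\omega_{12},\omega_{13},\omega_{23}$ with complex constant coefficients. So six points which are affinely independent over $\RR$ lie in an affine space of real dimension $4$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:exists}
Under the hypothesis of Lemma~\ref{lem:menelaus}, $\psi$ has a unique realization.
\end{lemma}

\begin{proof}
The functions $\rho_{\beta\gamma}$ have no zeros or poles on $U'$, since their logarithmic derivatives are holomorphic there. Multiplying them along chains of triples, we obtain morphisms $u_\beta:U'\to\CC^*$ with
$$
\dlog u_\beta=\kappa\,\omega_\beta .
$$
They are determined up to constant factors, and no two of them are proportional. For a triple $T=\{\beta,\gamma,\delta\}$, the function $\rho_{\beta\delta}$ is a constant multiple of $u_\beta/u_\delta$. By the last identity in \eqref{eq:rho}, the functions $u_\beta,u_\gamma,u_\delta$ span a complex vector space $\Pi_T$ of dimension $2$. Ratios of independent elements of $\Pi_T$ are non-constant functions pulled back by $f_T$. Hence $\Pi_T\neq\Pi_{T'}$ if $T\neq T'$ meet.

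The Dynkin diagram is a tree. We can therefore rescale the $u_{\alpha_i}$ one after the other so that $u_{\alpha_i+\alpha_j}$ is proportional to $u_{\alpha_i}+u_{\alpha_j}$ for every edge $\{i,j\}$. Let $\xi\mapsto\widehat\xi$ be the linear map from $V^*$ to functions on $U'$ with $\widehat\alpha_i=u_{\alpha_i}$. We claim that $\widehat\beta$ is a non-zero multiple of $u_\beta$ for every positive root $\beta$. This holds in heights $1$ and $2$. In larger height, Lemma~\ref{lem:roots}\eqref{r2} gives two decompositions $\beta=\gamma+\delta=\gamma'+\delta'$, hence two different triples $T,T'$ through $\beta$. By induction, $\widehat\beta=\widehat\gamma+\widehat\delta=\widehat{\gamma'}+\widehat{\delta'}$ is a non-zero element of $\Pi_T\cap\Pi_{T'}=\CC u_\beta$. This proves the claim.

Thus $x\mapsto[\xi\mapsto\widehat\xi(x)]$ defines a morphism $F:U'\to M$. Its image has dimension at least $2$, since the functions $\rho$ of two different pencils are independent. Moreover,
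$$
\varphi\big(F^*(e_\beta-e_\gamma)\big)=\frac1{2\pi i}\dlog\frac{u_\beta}{u_\gamma}=k\,\varphi\big(\psi^*(e_\beta-e_\gamma)\big),\qquad k=\frac{\kappa}{2\pi i}.
$$
For $\beta\neq\gamma$ the form in the middle has a non-zero residue. The residues of the forms $\varphi(\cdot)$ are purely imaginary, so $k$ is real, and $F^*=k\psi^*$. As $\pi_1(U')\to\bP$ is onto, $\psi^*$ has primitive image in $H^1(U',\ZZ)$. Hence $k$ is an integer.

Let $F':U'\to M$ be any morphism with $F'^*=k'\psi^*$ and $k'\neq0$. By Lemma~\ref{lem:phi}, $F'^*\dlog(\beta/\gamma)=2\pi ik'(\omega_\beta-\omega_\gamma)$. For a triple $T=\{\beta,\gamma,\beta+\gamma\}$ and $y=p_T\circ F'$, this gives
$$
\rho_{\beta\gamma}=\frac{\dlog(1-y)}{\dlog y}=\frac{y}{y-1}.
$$
So the functions $p_T\circ F'$ depend only on $\psi$. They determine the ratios of the simple roots, and hence $F'=F$. Applying this to $F'=w^{-1}\circ F\circ w$, for $w\in\bW$, shows that $F$ is equivariant.
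\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:collapse} and~\ref{lem:exists}, one of the alternatives holds. They exclude each other. Indeed, in case \eqref{alt1} all of $\psi^*H^1(M,\RR)$ is pulled back by a single morphism from $U'$ to a curve. For a realization $F$, the forms $F^*\dlog(\beta/\gamma)$ would then be pointwise proportional, and the image of $F$ would be a curve.

Suppose from now on that $K=\ker\psi$ is finitely generated. Note that $K\subset\pi_1(U')$. For each triple $T$, the kernel of $(p_T)_*\circ\psi:\pi_1(U')\to\FF_2$ is an extension of finitely generated groups. By Theorem~\ref{thm:CE} and the uniqueness of $f_T$, this epimorphism is $(f_T)_*$ up to an isomorphism $\pi_1(C_T)\cong\FF_2$. In particular
\begin{equation}\label{eq:lattice}
\psi^*L_T=f_T^*H^1(C_T,\ZZ),\qquad \chi(C_T)=-1 .
\end{equation}
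Different triples have different lattices $L_T$, hence different pencils. By Lemma~\ref{lem:exists} there is a realization $F$, of some multiplicity $k$.

The morphism $p_T\circ F$ factors through a non-constant morphism $C_T\to\PP^1\setminus\{0,1,\infty\}$. Both curves have Euler characteristic $-1$, so this is an isomorphism by the Riemann--Hurwitz formula. By \eqref{eq:lattice}, $F^*L_T=\psi^*L_T$, and so $k=\pm1$.

Consequently $\Lambda=F_*(\pi_1(U'))$ surjects onto $H_1(\bP,\ZZ)$, and $F_*(K)$ is a finitely generated subgroup of $[\bP,\bP]$ normalized by $\Lambda$. It is trivial by Proposition~\ref{prop:fg}. Therefore $F_*=\alpha\circ\psi$ for an endomorphism $\alpha$ of $G_W$, which induces the identity on $\bW$ and $\pm1$ on $H_1(\bP,\ZZ)$.

The restriction of $\alpha$ to $\bP$ induces a surjection on the quotient of $\bP$ by each term of its lower central series. Finitely generated nilpotent groups are Hopfian, so these surjections are injective. By Remark~\ref{rem:resnil}, $\alpha$ is injective on $\bP$, and hence on $G_W$. This proves that $\ker F_*=\ker\psi$.

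Finally, every injective endomorphism of $G_W$ is an automorphism in type $A_n$, $n\geq3$, by \cite{BM}, and in type $D_n$, $n\geq6$, by \cite{CP}.
\end{proof}

\section{Examples}\label{s:examples}

The following examples show that the main features of Theorem~\ref{thm:main} cannot be removed.

\begin{exam}[The pencil alternative]
Let $U$ be a smooth projective curve whose genus is at least the rank of $\Phi$. Then $\pi_1(U)$ surjects onto $G_W$. Since $M$ is affine, every morphism from a finite cover of $U$ to $M$ is constant. So none of these epimorphisms comes from a morphism to $[M/\bW]$.
\end{exam}

\begin{exam}[Realizations need not be dominant]
Let $Y$ be a simply connected projective manifold with a free action of $\bW$, as in Serre's construction of varieties with a given finite fundamental group. Then $(M\times Y)/\bW$ is a smooth quasi-projective variety with fundamental group $G_W$. By the Lefschetz theorem, so is a general two-dimensional linear section $U$ of it. The realization of the isomorphism $\pi_1(U)\to G_W$ has two-dimensional image, whatever the dimension of $M$. This differs from the case of curves.

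Composing this isomorphism with the automorphism $\sigma_i\mapsto\sigma_i^{-1}$ of $G_W$ leaves the realization unchanged and changes the sign of its multiplicity. Thus both signs occur.
\end{exam}

\begin{exam}[The center]
The analogous statement for $A$ itself is false. Let $B=(V\setminus\bigcup\cA)/W$, let $E$ be an elliptic curve, and let $U=B\times E$. If $c$ generates $Z(A)$, then
$$
\psi:A\times\ZZ^2\to A,\qquad(a,m,m')\mapsto a\,c^{m}
$$
is an epimorphism with kernel isomorphic to $\ZZ^2$. It is non-trivial on $\pi_1(E)$. On the other hand, every morphism from $U$ to the affine variety $B$ is constant along $E$.
\end{exam}

\section{Plane curves and Serre's question in $\PP^2$}\label{s:plane}

We first deduce the equation of a curve from its group.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $U=\PP^2\setminus D$. Under any of the hypotheses in the statement, Theorem~\ref{thm:main} gives a realization $F:U'\to M$, of some multiplicity $k$. Let $\pi:Y\to\PP^2$ be the normalization of $\PP^2$ in $U'$. There is a finite set $\Xi\subset D$ such that $Y^\circ=Y\setminus\pi^{-1}(\Xi)$ is smooth, $D\setminus\Xi$ is smooth, and $F$ extends to an equivariant morphism $Y^\circ\to\PP(V)$.

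Let $Z$ be a component of $\pi^{-1}(D)$, and let $\mu$ be a meridian of $D$ which determines it. By hypothesis, the image of $\mu$ in $\bW$ is the reflection in a root $\beta$, and $\psi(\mu^2)$ is a positive meridian of the hyperplane $\beta$. The loop $\mu^2$ is a meridian of $Z$, and this reflection generates the inertia group of $Z$. Evaluating $F^*=k\psi^*$ on $\mu^2$ gives
$$
\operatorname{ord}_Z F^*(\gamma/\gamma')=0,\qquad \operatorname{ord}_Z F^*(\beta/\gamma)=k\qquad\text{for }\gamma,\gamma'\in\Phi^+\setminus\{\beta\}.
$$
The roots other than $\pm\beta$ span $V^*$. Hence the corresponding sections of $F^*\mathcal O(1)$ do not vanish along $Z$, while $F^*\beta$ vanishes there to order $k$. In particular $k\geq1$, and $F(Z\cap Y^\circ)$ lies in the hyperplane $\beta=0$.

The line bundle $\mathcal O(z)$ on $\PP(V)$ is $\bW$-linearized, and a reflection acts trivially on its fibers over the reflecting hyperplane. So all stabilizers act trivially on the fibers of $F^*\mathcal O(z)$ over $Y^\circ$. This bundle therefore descends to a line bundle on $\PP^2\setminus\Xi$, which is the restriction of some $\mathcal O(e)$. The invariant sections $F^*p_i$ descend, and extend across $\Xi$ to forms $g_i$ of degree $ed_i/z$.

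The pullback of $\Delta_W(g_1,\dots,g_n)$ to $Y^\circ$ is $F^*\prod_{\gamma>0}\gamma^2$. It has no zeros on $U'$, and it vanishes to order $2k$ along each $Z$, where $\pi$ has ramification index $2$. After rescaling the $g_i$ according to their weights, we obtain $\Delta_W(g_1,\dots,g_n)=h^k$. Comparing degrees,
$$
e\,|\Phi|/z=k\deg D,
$$
so $e\geq1$.

If $\ker\psi$ is finitely generated, then $k=1$ by Theorem~\ref{thm:main}. Suppose that $\psi$ is an isomorphism. The center of $A$ is generated by a positive word of length $|\Phi|/z$ \cite{BS}, so $H_1(U,\ZZ)$ is cyclic of that order. Hence $D$ is irreducible of degree $|\Phi|/z$, and $e=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:segre}]
In type $A_{n-1}$ one has $z=1$. The basic invariants can be taken to be the coefficients $p_2,\dots,p_n$ of $w^n+p_2w^{n-2}+\dots+p_n$, indexed here by their degrees, and $\Delta_W$ is the discriminant of this polynomial. Apply Theorem~\ref{thm:plane}.
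\end{proof}

We end with the curve orbifold groups. The following observation is the analogue for plane curves of a well-known property of groups with Wirtinger presentations \cite{Sim}.

\begin{lemma}\label{lem:tori}
Let $G$ be the fundamental group of $U=\PP^2\setminus D$, where $D$ is any curve. Then $H_2(G,\ZZ)$ is generated by the images of $H_2(\ZZ^2,\ZZ)$ under homomorphisms $\ZZ^2\to G$.
\end{lemma}

\begin{proof}
The restriction $H^2(\PP^2)\to H^2(D)$ is injective, so the connecting map $H^1(D)\to H^2_c(U)$ is onto. If $D^\circ$ is the smooth locus of $D$, then $H^1_c(D^\circ)\to H^1(D)$ is onto, because $D\setminus D^\circ$ is finite. Under Poincar\'e duality, the composition of these two maps is, up to sign, the tube map $H_1(D^\circ)\to H_2(U)$. It sends a loop to the restriction to that loop of the normal circle bundle, which is a torus. So $H_2(U)$ is generated by tori. By Hopf's theorem, $H_2(U)\to H_2(G)$ is onto.
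\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
By \cite[Section 6]{CE}, the groups in the statement occur, and any other curve orbifold group which occurs is a hyperbolic triangle group. Such a group $G$ is a cocompact Fuchsian group. Thus $H_2(G,\QQ)\cong\QQ$, and every abelian subgroup of $G$ is cyclic. Each homomorphism $\ZZ^2\to G$ therefore factors through a cyclic group, and induces zero on $H_2$. By Lemma~\ref{lem:tori}, $G$ is not the fundamental group of a curve complement in $\PP^2$.
\end{proof}

\end{document}
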